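\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Error bounds for the Plancherel--Rotach expansions of the Hermite polynomials without steepest descent paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the error bounds of Shi, Nemes, Wang and Wong for the Hermite polynomials in the outer interval, in the oscillatory interval and at the turning point. One application of Cauchy's theorem to a Mittag-Leffler function produces all three expansions and expresses their remainders as integrals along straight lines. These integrals are bounded by beta functions. We obtain closed-form estimates, valid for every degree, which imply the known bounds with their original constants.
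\end{abstract}

\section{Introduction}
Shi, Nemes, Wang and Wong \cite{SNWW} found explicit error bounds, at every order of truncation, for three large-degree expansions of the Hermite polynomials. An earlier bound in the oscillatory interval, with another scaling, is due to van Veen \cite{vanVeen}. Bounds for related expansions of the parabolic cylinder functions can be obtained from the differential equation \cite{Dunster,VT}. The proof in \cite{SNWW} adapts the exact remainder formulas of the steepest descent method \cite{BHNO,BH,Boyd} to a phase with a logarithmic branch point, and the same approach has since been developed for the Jacobi polynomials \cite{HLWW}.

Much of the work in \cite{SNWW} is geometric. For each of the three expansions, the steepest paths are solved for in polar coordinates, and a root of the phase is inverted along one of them. In the outer interval one must also estimate an integral along a transcendental curve. Here we dispense with these steps. We integrate an entire function of a root of the phase around a contour made of segments and circular arcs. The residues at the saddle point give the expansion, one part of the contour gives the Hermite polynomial, and what is left is the error. The three cases share this argument, and each then needs only an elementary inequality on two or three straight lines.

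Several ingredients are borrowed. The entire function and its contour integral are Mittag-Leffler's \cite{ML}. Written as a double integral, our remainder has the same Cauchy kernel as those in \cite{BHNO,SNWW}. From \cite{SNWW} we take the idea of using the imaginary part of the logarithm on rays from the branch point, and the final step of separating the first neglected term. Our formula for the coefficients is Perron's, whose method also avoids steepest paths and is usually stated with $\cO$-terms; see \cite{OS}. Everything we need from these sources is proved below.

Let $n\ge0$, $N=2n+1$ and, by parity, $x\ge0$. The generating function $e^{2xt-t^2}=\sum H_n(x)t^n/n!$ gives
\[
 H_n(\sqrt N x)=\frac{n!}{2\pi iN^{n/2}}\int_{\infty e^{-i\pi}}^{\infty e^{i\pi}}e^{-Nf(t)}t^{-1/2}\,dt,
 \qquad f(t)=t^2-2xt+\frac12\ln t .
\]
Throughout, $t$ lies on the Riemann surface of the logarithm. We select a zero $t_0$ of $f'$ and an integer $m$ as follows.
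\begin{enumerate}[{Case} I:]
 \item $x=\cosh\beta$ with $\beta>0$ (outer interval). Take $t_0=e^{-\beta}/2$ and $m=2$.
 \item $x=\cos\alpha$ with $\alpha\in(0,\pi/2]$ (oscillatory interval). Take $t_0=e^{i\alpha}/2$ and $m=2$.
 \item $x=1$ (turning point). Take $t_0=1/2$ and $m=3$.
\end{enumerate}
Put
\[
 \phi(t)=f(t_0)-f(t),\qquad J=\frac1{2\pi i}\int_\gamma e^{N\phi(t)}t^{-1/2}\,dt,
\]
where $\gamma$ runs from $\infty e^{-i\pi}$ to $\infty e^{i\pi}$ in Cases I and III, and from $+\infty$ to $\infty e^{i\pi}$ in Case II. In Case II we split the original path at $+\infty$ into two parts, whose contributions are complex conjugates. Thus
\begin{equation}\label{HJ}
 H_n(\sqrt Nx)=\frac{n!}{N^{n/2}}\times
 \begin{cases}
  e^{-Nf(t_0)}J&\text{in Cases I and III},\\
  2\re\big(e^{-Nf(t_0)}J\big)&\text{in Case II}.
 \end{cases}
\end{equation}

Section \ref{sec2} contains the common estimate for $J$. Sections \ref{sec3}--\ref{sec5} apply it to the three cases. Each ends with a theorem containing both a closed-form bound and the corresponding bound of \cite[Theorems 2.1, 3.1 and 4.2]{SNWW}. Section \ref{sec6} compares the bounds numerically, and Appendix \ref{app} treats the coefficients.

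\section{A remainder estimate for all three cases}\label{sec2}
Let $d(\zeta)$ be the distance from $\zeta$ to $(-\infty,0]$, so that
\[
 \max\{\re\zeta,|\im\zeta|\}\le d(\zeta)\le|\zeta| .
\]
Let $\Sigma$ be the open sector $|\arg z|<\pi/m$, and let $L$ be its boundary, oriented upwards. Fix an integer $q\ge m$. For $z\notin L$, define $K(z)$ and $R(z)$ by
\begin{equation}\label{K}
 K(z)=\frac1{2\pi i}\int_L\frac{e^{u^m}}{u-z}\,du=-\sum_{k=1}^{q-1}\frac{a_k}{z^k}+R(z),
\end{equation}
where
\[
 a_k=\frac1{2\pi i}\int_Le^{u^m}u^{k-1}\,du=\frac{\Gamma(k/m)}{m\pi}\sin\frac{\pi k}m .
\]

\begin{lem}\label{lem1}
The function equal to $K(z)+e^{z^m}$ in $\Sigma$ and to $K(z)$ outside $\overline\Sigma$ extends to an entire function $E(z)$. Moreover, $R(z)=\cO(1/|z|)$ uniformly as $z\to\infty$ off $L$, and
\begin{equation}\label{Rbound}
 |R(z)|\le\frac{\Gamma(q/m)}{\pi\,d(z^m)^{q/m}}\qquad\text{whenever } d(z^m)>0.
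\end{equation}
\end{lem}

\begin{proof}
Replace $L$ in \eqref{K} by $L+c$, with $c>0$ arbitrarily large. The new integral is analytic to the left of $L+c$, and by the residue theorem it agrees there with the function in the statement. This proves the first claim.

Next, rotate both rays of $L$ through the angle $\pi/(4m)$, widening $\Sigma$ if $z\in\Sigma$ and narrowing it otherwise. This does not change $K(z)$. On the new rays $e^{u^m}$ still decays and $|u-z|\ge|z|\sin(\pi/(4m))$. Hence $K(z)$ and $R(z)$ are $\cO(1/|z|)$.

Finally, the finite geometric series gives
\[
 R(z)=\frac1{2\pi iz^{q-1}}\int_L\frac{e^{u^m}u^{q-1}}{u-z}\,du .
\]
A point $u_0$ of $L$ nearest to $z$ satisfies $|u_0|\le|z|$ and $u_0^m\le0$. So for all $u\in L$,
\[
 d(z^m)\le|z^m-u_0^m|\le m|z|^{m-1}|z-u| .
\]
Since $\int_L|e^{u^m}u^{q-1}\,du|=(2/m)\Gamma(q/m)$, we get $|R(z)|\le\Gamma(q/m)/(\pi|z|^{q-m}d(z^m))$. Now use $|z|^m\ge d(z^m)$.
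\end{proof}

The function $mE$ is the Mittag-Leffler function $E_{1/m}$. We shall compose it with an $m$th root of $N\phi$. From $f'(t_0)=0$ we have $2xt_0=2t_0^2+1/2$, and therefore
\begin{equation}\label{ft0}
 -f(t_0)=t_0^2+\frac12-\frac12\ln t_0
\end{equation}
and, for $|y|<1/2$,
\begin{equation}\label{taylor}
 \phi\big(t_0(1-2y)\big)=(1-4t_0^2)y^2+\frac12\sum_{l=3}^\infty\frac{(2y)^l}l=\kappa y^m\big(1+\sigma g(y)\big),
 \qquad g(y)=\sum_{l=1}^\infty\frac{(2y)^l}{l+m}.
\end{equation}
Here $\kappa=1-4t_0^2$ and $\sigma=2/\kappa$ if $m=2$, while $\kappa=4/3$ and $\sigma=3$ if $m=3$. In all cases $\re\kappa>0$, and powers of $\kappa$ take their principal values. With $[y^j]$ denoting a Taylor coefficient, set
\begin{equation}\label{bk}
 b_k=[y^{k-1}]\,(1-2y)^{-1/2}\big(1+\sigma g(y)\big)^{-k/m}.
\end{equation}

We work in the following domain, which contains $t_0$:
\[
 \Omega=\begin{cases}
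 \{|\arg t|<3\pi/2,\ \re t<e^\beta/2\}&\text{in Case I},\\
 \{-\alpha<\arg t<3\pi/2\}&\text{in Case II},\\
 \{|\arg t|<3\pi/2\}&\text{in Case III}.
 \end{cases}
\]
Its boundary consists of two rays and, in Case I, a vertical line. Direct evaluation of $\phi$ shows that $d(\phi)>0$ on $\partial\Omega$; see \eqref{rays}, \eqref{line} and \eqref{osc}, which do not depend on the next lemma. Define
\[
 M(s)=\int_{\partial\Omega}\frac{|dt|}{|t|^{1/2}\,d(\phi(t))^{s}} .
\]

\begin{lem}\label{lem2}
For every integer $q\ge m$,
\begin{equation}\label{master}
 \bigg|J-2\sqrt{t_0}\sum_{k=1}^{q-1}\frac{a_kb_k}{(\kappa N)^{k/m}}\bigg|\le\frac{\Gamma(q/m)\,M(q/m)}{2\pi^2N^{q/m}} .
\end{equation}
\end{lem}

\begin{proof}
Let $\Lambda$ be the positively oriented boundary of $\Omega\cap\{\delta<|t|<T\}$, with $\delta$ small and $T$ large. It is a Jordan curve in the plane of $\ln t$.

We first find the points of $\Lambda$ at which $\phi\in(-\infty,0]$. There are none on $\partial\Omega$, and none on the small arc, where $\re\phi$ is large and positive. On $|t|=T$ we have $\phi\sim-t^2$ and $t\phi'/\phi\to2$ uniformly as $T\to\infty$. So $\arg(-\phi)=2\arg t+o(1)$ increases strictly with $\arg t$. Hence there are exactly $m$ such points, and $\arg\phi$ increases through each. Their arguments tend to $\pm\pi$ in Case I, to $0,\pi$ in Case II, and to $0,\pm\pi$ in Case III.

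It follows that $\phi(\Lambda)$ winds $m$ times around $0$. By the argument principle, the $m$-fold zero $t_0$ is the only zero of $\phi$ inside $\Lambda$. Thus $\phi=w^m$ with $w$ analytic on and inside $\Lambda$. The $m$ points divide $\Lambda$ into $m$ open arcs. Let $\Lambda_0$ be the one containing the small arc, and choose $w$ to be the principal root on $\Lambda_0$. Along the successive arcs, $m\arg w$ stays in $(-\pi,\pi)$, $(\pi,3\pi)$ and, if $m=3$, $(3\pi,5\pi)$. So the points of $\Lambda$ with $w\in\Sigma$ are exactly those of $\Lambda_0$.

Since $|4t_0^2|\le1$, formula \eqref{taylor} gives $\re\phi>0$ on the segment from the small arc to $t_0$, except at $t_0$. So $w$ is the principal root there too, and $w=\kappa^{1/m}y(1+\sigma g(y))^{1/m}$ near $y=0$. The residue of $w^{-k}t^{-1/2}$ at $t_0$ is therefore $-2\sqrt{t_0}\,\kappa^{-k/m}b_k$.

By Cauchy's theorem, the integral of $E(N^{1/m}w)t^{-1/2}$ around $\Lambda$ is zero. In view of \eqref{K}, this says that
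\[
 -\frac1{2\pi i}\int_{\Lambda_0}e^{N\phi}t^{-1/2}\,dt
 =2\sqrt{t_0}\sum_{k=1}^{q-1}\frac{a_kb_k}{(\kappa N)^{k/m}}+\frac1{2\pi i}\oint_\Lambda R(N^{1/m}w)\,t^{-1/2}\,dt .
\]
Let $\delta\to0$ and $T\to\infty$. The left-hand side depends only on the endpoints of $\Lambda_0$. It tends to $J$, because $\Lambda_0$ runs in the direction opposite to $\gamma$, and $e^{N\phi}=\cO(e^{-NT^2/2})$ on the short circular arcs joining these endpoints to the real axis. In the last integral, the estimate $R(z)=\cO(1/|z|)$ shows that the circular arcs contribute $\cO(\delta^{1/2})+\cO(T^{1/2-2/m})$, which tends to $0$. Applying \eqref{Rbound} on the straight parts gives \eqref{master}.
\end{proof}

For $m=2$, only odd $k$ contribute to \eqref{master}. We write $\sigma=1+\tau$ and define
\begin{equation}\label{Adef}
 A_j(\tau)=\frac{\Gamma(j+1/2)}{\sqrt\pi}\Big(-\frac{1+\tau}2\Big)^jb_{2j+1}.
\end{equation}
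Taking $q=2p+1$ with $p\ge1$, we obtain
\begin{equation}\label{master2}
 \bigg|J-\frac{\sqrt{t_0}}{\sqrt{\pi\kappa N}}\sum_{j=0}^{p-1}\frac{A_j(\tau)}{N^j}\bigg|
 \le\frac{\Gamma(p+1/2)\,M(p+1/2)}{2\pi^2N^{p+1/2}} .
\end{equation}
It remains to bound $M(s)$ for $s\ge1$. Below, $B$ denotes the beta function, which decreases in each argument.

\section{Case I: \texorpdfstring{$x=\cosh\beta$}{x = cosh beta} with \texorpdfstring{$\beta>0$}{beta > 0}}\label{sec3}
For any $x\ge1$ the value $f(t_0)$ is real. On the rays $t=re^{\pm3\pi i/2}$ we therefore have
\begin{equation}\label{rays}
 d(\phi)\ge|\im f(t)|=2xr+\frac{3\pi}4 .
\end{equation}
Their joint contribution to $M(s)$ is at most
\begin{equation}\label{raysint}
 2\int_0^\infty\frac{r^{-1/2}\,dr}{(2xr+3\pi/4)^s}=\sqrt{\frac2x}\,B\big(\tfrac12,s-\tfrac12\big)\Big(\frac4{3\pi}\Big)^{s-1/2}.
\end{equation}
Let $t_1=e^\beta/2$ and $S=\phi(t_1)=\sinh(2\beta)/2-\beta>0$. On the line $t=t_1+iv$,
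\begin{equation}\label{line}
 d(\phi)\ge\re\phi=S+v^2-\frac14\ln\Big(1+\frac{v^2}{t_1^2}\Big)\ge S+\kappa v^2,
\end{equation}
since $\kappa=1-e^{-2\beta}$. As $|t|\ge t_1$ and $\kappa t_1=\sinh\beta$, integrating over $v$ and adding \eqref{raysint} gives
\begin{equation}\label{M1}
 M(s)\le\frac{B(\frac12,s-\frac12)}{\sqrt{\sinh\beta}}\bigg\{\frac1{S^{s-1/2}}+\sqrt{2\tanh\beta}\,\Big(\frac4{3\pi}\Big)^{s-1/2}\bigg\}.
\end{equation}
In this case $\tau=\coth\beta$ and $\kappa/t_0=4\sinh\beta$, and we arrive at the first theorem.

\begin{thm}\label{thm1}
Let $\beta>0$, $N=2n+1\ge1$ and $S=\sinh(2\beta)/2-\beta$. For $p\ge1$, the remainder in
\[
 H_n(\sqrt N\cosh\beta)=\frac{2^nn!\,e^{N(e^{-2\beta}+2\beta+2)/4}}{\sqrt{2\pi\sinh\beta}\,N^{(n+1)/2}}
 \bigg\{\sum_{j=0}^{p-1}\frac{A_j(\coth\beta)}{N^j}+\ep_p(N,\beta)\bigg\}
\]
satisfies both
\begin{equation}\label{new1}
 |\ep_p(N,\beta)|\le\frac{\Gamma(p)}{\pi N^p}\bigg\{\frac1{S^p}+\sqrt{2\tanh\beta}\,\Big(\frac4{3\pi}\Big)^p\bigg\}
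\end{equation}
and
\begin{equation}\label{old1}
 |\ep_p(N,\beta)|\le\frac{|A_p(\coth\beta)|}{N^p}+\frac{\sqrt{\sinh\beta}}{2\pi^{3/2}}\,\frac{C_{p+1}\Gamma(p+3/2)}{N^{p+1}},
\end{equation}
where
\[
 C_{p+1}=\frac{2^{p+9/2}}{\pi^{p+3/2}}+\frac1{\pi p\,2^{p-5/2}(\cosh\beta)^{p+1/2}}
 +\frac2{\tanh\beta}\bigg\{\frac{4\pi\sqrt{\cosh\beta}}{S^{p+3/2}}+\frac{2^{-p}\pi}{3e^{(2p+5/2)\beta}}\bigg\}.
\]
\end{thm}

\begin{proof}
By \eqref{HJ}, \eqref{ft0} and \eqref{master2},
\[
 |\ep_p|\le\frac{\sqrt{\sinh\beta}}{\pi^{3/2}}\,\frac{\Gamma(p+1/2)M(p+1/2)}{N^p},
\]
so \eqref{M1} gives \eqref{new1}. Since $\ep_p=A_p/N^p+\ep_{p+1}$, the bound \eqref{old1} follows once $2M(s)\le C_{p+1}$ for $s=p+3/2$. Using $B(\frac12,s-\frac12)\le2$, $S\le\sinh\beta\cosh\beta$ and $4/(3\pi)<2/\pi$ in \eqref{M1}, we find
\[
 2M(s)\le4\sqrt{\cosh\beta}\,S^{-s}+4\sqrt\pi\,(2/\pi)^s\le8\pi\sqrt{\cosh\beta}\,S^{-s}+8(2/\pi)^s\le C_{p+1}.\qedhere
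\]
\end{proof}

\section{Case II: \texorpdfstring{$x=\cos\alpha$}{x = cos alpha} with \texorpdfstring{$\alpha\in(0,\pi/2]$}{alpha in (0,pi/2]}}\label{sec4}
Put $\theta_0=\alpha-\sin(2\alpha)/2\in(0,\alpha]$ and $h(r)=r^2-\frac14-\frac12\ln(2r)$. The function $v\mapsto h(v^2)$ and its derivative vanish at $v=2^{-1/2}$, and its second derivative is $12v^2+v^{-2}>6$. Hence
\begin{equation}\label{h}
 h(v^2)\ge3(v-2^{-1/2})^2,\qquad v>0.
\end{equation}
On the two boundary rays, \eqref{ft0} gives
\begin{align*}
 \phi(re^{-i\alpha})&=h(r)-2(r-\tfrac12)^2\cos^2\alpha+i\big[\theta_0+(r-\tfrac12)^2\sin(2\alpha)\big],\\
 \phi(re^{3\pi i/2})&=h(r)-\tfrac12\cos^2\alpha-i\big[\theta_0+2r\cos\alpha+\tfrac32(\tfrac\pi2-\theta_0)\big].
\end{align*}
Write $|\im\phi|=\theta_0+\eta$. On both rays $\eta\ge0$ and
\[
 (\re\phi)\sin\alpha+\eta\cos\alpha\ge h(r)\sin\alpha .
\]
Indeed, this is an equality on the first ray, and on the second it follows from $\eta\ge\pi/2-\alpha\ge\cos\alpha$. For $u\ge0$, the Cauchy--Schwarz inequality now gives $(\re\phi+u)^2+\eta^2\ge h(r)^2\sin^2\alpha$. Therefore
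\begin{equation}\label{osc}
 d(\phi)^2=\min_{u\ge0}|\phi+u|^2\ge\theta_0^2+h(r)^2\sin^2\alpha .
\end{equation}
Substituting $r=v^2$, using \eqref{h} and shifting $v$, we get
\begin{equation}\label{M2}
 M(s)\le4\int_\R\frac{dv}{(\theta_0^2+9v^4\sin^2\alpha)^{s/2}}=\frac{2B(\frac14,\frac s2-\frac14)}{\sqrt{3\sin\alpha}\;\theta_0^{s-1/2}} .
\end{equation}
Here $\kappa=2e^{i(\alpha-\pi/2)}\sin\alpha$, so that $\tau=i\cot\alpha$ and $\sqrt{t_0}/\sqrt\kappa=e^{i\pi/4}/(2\sqrt{\sin\alpha})$. Also $\im f(t_0)=\theta_0/2$. This leads to the second theorem.

\begin{thm}\label{thm2}
Let $\alpha\in(0,\pi/2]$, $N=2n+1\ge1$, $\theta_0=\alpha-\sin(2\alpha)/2$ and $\omega=N\theta_0/2-\pi/4$. The remainder in
\[
 H_n(\sqrt N\cos\alpha)=\frac{2^{n+1}n!\,e^{N(\cos(2\alpha)+2)/4}}{\sqrt{2\pi\sin\alpha}\,N^{(n+1)/2}}
 \bigg\{\sum_{j=0}^{p-1}\frac{\re\big(A_j(i\cot\alpha)e^{-i\omega}\big)}{N^j}+\ep_p(N,\alpha)\bigg\}
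\]
satisfies, for $p\ge1$,
\begin{equation}\label{new2}
 |\ep_p(N,\alpha)|\le\frac{2B(\frac14,\frac p2)}{\sqrt3\,\pi^{3/2}}\,\frac{\Gamma(p+1/2)}{(N\theta_0)^p},
\end{equation}
and, for $p\ge0$,
\begin{equation}\label{old2}
 |\ep_p(N,\alpha)|\le\frac{\big|\re\big(A_p(i\cot\alpha)e^{-i\omega}\big)\big|}{N^p}+\frac{\sqrt{\sin\alpha}}{2\pi^{3/2}}\,\frac{C_{p+1}\Gamma(p+3/2)}{N^{p+1}},
\end{equation}
where
\[
 C_{p+1}=\frac4{\theta_0}\bigg\{\frac{2^{3/2}}{(\theta_0/2)^{p+1/2}}+\frac1{2p+1/2}\bigg\}
 +\frac4{\pi-\theta_0}\bigg\{\frac{2^{3/2}}{[(\pi-\theta_0)/2]^{p+1/2}}+\frac{2^{-1/2-2p}}{2p+1/2}\bigg\}.
\]
\end{thm}

\begin{proof}
For $p\ge1$, formulas \eqref{HJ}, \eqref{ft0} and \eqref{master2} give
\[
 |\ep_p|\le\frac{\sqrt{\sin\alpha}}{\pi^{3/2}}\,\frac{\Gamma(p+1/2)M(p+1/2)}{N^p},
\]
and \eqref{new2} follows from \eqref{M2}. For \eqref{old2} we again separate one term, and need $2M(s)\le C_{p+1}$ for $s=p+3/2\ge3/2$. Since $\theta_0\le\alpha\le(\pi/2)\sin\alpha$ and $B(\frac14,\frac12)=5.244\ldots$,
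\[
 2M(s)\le4B\big(\tfrac14,\tfrac12\big)\sqrt{\pi/6}\;\theta_0^{-s}<16\,\theta_0^{-s}.
\]
The first of the four terms of $C_{p+1}$ alone equals $2^{p+4}\theta_0^{-s}$.
\end{proof}

\section{Case III: \texorpdfstring{$x=1$}{x = 1}}\label{sec5}
Now $\partial\Omega$ consists of the two rays in \eqref{rays}, so \eqref{raysint} already gives
\begin{equation}\label{M3}
 M(s)\le\sqrt2\,B\big(\tfrac12,s-\tfrac12\big)\Big(\frac4{3\pi}\Big)^{s-1/2}.
\end{equation}
Set $D_j=(-1)^{j-1}b_j$, so that $b_j\sin(\pi j/3)=D_j\sin(2\pi j/3)$. With $t_0=1/2$ and $\kappa=4/3$, Lemma \ref{lem2} yields the third theorem.

\begin{thm}\label{thm3}
Let $N=2n+1\ge1$. For $p\ge3$, the remainder in
\[
 H_n(\sqrt N)=\frac{2^{n+1}n!\,e^{3N/4}}{3\pi N^{n/2}}
 \bigg\{\sum_{j=1}^{p-1}\Big(\frac34\Big)^{j/3}D_j\sin\Big(\frac{2\pi j}3\Big)\frac{\Gamma(j/3)}{N^{j/3}}+\ep_p(N)\bigg\}
\]
satisfies both
\begin{equation}\label{new3}
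 |\ep_p(N)|\le\frac{3\sqrt3}4\,\Gamma\Big(\frac p3-\frac12\Big)\Big(\frac4{3\pi N}\Big)^{p/3}
\end{equation}
and
\begin{equation}\label{old3}
 |\ep_p(N)|\le\Big(\frac34\Big)^{p/3}\Big|D_p\sin\Big(\frac{2\pi p}3\Big)\Big|\frac{\Gamma(p/3)}{N^{p/3}}
 +\frac{C_{p+1}\Gamma((p+1)/3)}{2^{3/2}\pi N^{(p+1)/3}},
\end{equation}
where
\[
 C_{p+1}=\frac{12}\pi\bigg\{\frac2{(\pi/2)^{(p-2)/3}}+\frac6{4p-11}\bigg\}.
\]
\end{thm}

\begin{proof}
By \eqref{HJ} and \eqref{ft0}, the expression in braces in the expansion equals $3\pi J/\sqrt2$. So \eqref{master} with $q=p$ gives
\[
 |\ep_p|\le\frac{3\,\Gamma(p/3)M(p/3)}{2^{3/2}\pi N^{p/3}},
\]
and \eqref{new3} follows from \eqref{M3}. For \eqref{old3} we separate one term, and need $3M(s)\le C_{p+1}$ for $s=(p+1)/3\ge4/3$. As $B(\frac12,s-\frac12)\le\pi$ and $3\pi\sqrt{3\pi/2}\,(2/3)^{4/3}=11.91\ldots$,
\[
 3M(s)\le3\pi\sqrt{3\pi/2}\,(2/3)^s(2/\pi)^s<12(2/\pi)^s .
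\]
The right-hand side is the first term of $C_{p+1}$.
\end{proof}

\section{Numerical examples}\label{sec6}
The inequalities \eqref{old1}, \eqref{old2} and \eqref{old3} are the bounds of \cite{SNWW}. Each is the modulus of the first neglected term plus a term containing a higher power of $1/N$. The proofs above show that they are never smaller than the \emph{refined bound}, by which we mean the modulus of the first neglected term plus the closed-form bound for $\ep_{p+1}$.

Table \ref{table} gives one example for each case. Its first two rows are taken from \cite[Tables 1--3]{SNWW}. No proof depends on the table.

\begin{table}[htb]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lccc}\hline
 & $\beta=1$, $p=3$ & $\alpha=\pi/4$, $p=3$ & $x=1$, $p=7$\\ \hline
 $|\ep_p|$ & $5.4\times10^{-7}$ & $1.0\times10^{-5}$ & $3.0\times10^{-7}$\\
 bound \eqref{old1}, \eqref{old2} or \eqref{old3} & $1.7\times10^{-6}$ & $3.2\times10^{-4}$ & $4.1\times10^{-6}$\\
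 bound \eqref{new1}, \eqref{new2} or \eqref{new3} & $1.2\times10^{-6}$ & $1.0\times10^{-4}$ & $3.5\times10^{-6}$\\
 refined bound & $6.1\times10^{-7}$ & $2.2\times10^{-5}$ & $9.5\times10^{-7}$\\ \hline
\end{tabular}
\caption{Remainders and their bounds for $n=50$, rounded to two significant digits.}
\label{table}
\end{table}

\appendix
\section{The computation of the coefficients}\label{app}
The series $g(y)$ has rational coefficients, with $g(0)=0$ and $g'(0)\ne0$. The binomial theorem applied to \eqref{bk} therefore shows that $b_k$ is a polynomial in $\sigma$ over $\mathbb Q$ of degree exactly $k-1$. Consequently $A_j(\tau)$ is a polynomial over $\mathbb Q$ of degree $3j$, the same one in Cases I and II, and $D_j$ is rational.

We now recover the recursions that were obtained in \cite{SNWW} by Lauwerier's method \cite{Lauwerier}. Define polynomials $U_j$ by
\[
 \sum_{j=0}^\infty U_j(s)y^j=(1-2y)^{-1/2}e^{-sg(y)} .
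\]
Evaluating this identity at $s=0$ and differentiating it in $s$, we find $U_0=1$ and
\begin{equation}\label{rec}
 U_j(s)=\frac1{2^j}\binom{2j}j-\sum_{l=1}^j\frac{2^l}{l+m}\int_0^sU_{j-l}(v)\,dv .
\end{equation}
For small $y$ we have $\Gamma(k/m)(1+\sigma g)^{-k/m}=\int_0^\infty e^{-s(1+\sigma g)}s^{k/m-1}\,ds$. Hence \eqref{bk} becomes
\begin{equation}\label{bint}
 b_k=\frac1{\Gamma(k/m)}\int_0^\infty e^{-s}s^{k/m-1}U_{k-1}(\sigma s)\,ds .
\end{equation}

\subsection{The coefficients \texorpdfstring{$A_j$}{Aj}}
For $m=2$, the $U_j$ in \eqref{rec} are the polynomials $P_j$ of \cite{SNWW}. By \eqref{Adef} and \eqref{bint},
\[
 A_j(\tau)=\frac{(-1)^j}{\sqrt\pi}\Big(\frac{1+\tau}2\Big)^j\int_0^\infty e^{-s}s^{j-1/2}U_{2j}\big((1+\tau)s\big)\,ds .
\]
For example, $A_0=1$ and $A_1(\tau)=(1+\tau)(1+5\tau-5\tau^2)/24$.

\subsection{The coefficients \texorpdfstring{$D_j$}{Dj}}
For $m=3$, the $U_{j-1}(3s)$ are the polynomials $Q_j(s)$ of \cite{SNWW}. By \eqref{bint},
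\[
 D_j=\frac{(-1)^{j-1}}{\Gamma(j/3)}\int_0^\infty e^{-s}s^{j/3-1}U_{j-1}(3s)\,ds .
\]
For example, $D_1=1$, $D_2=0$ and $D_3=-3/20$.

\end{document}
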